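# The spectrum of an arbitrary accretive quadratic operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hitrik and Pravda-Starov computed the spectrum of a quadratic operator $q^w$ with $\operatorname{Re}q\ge0$ when $q$ is elliptic on its singular space $S$. We compute it with no assumption on $S$. The spectrum is either a half-plane or the sum of an explicit discrete set, a sector and a closed subset of $i\mathbb R$. A linear-algebraic criterion decides which case occurs. We also determine the eigenvalues, prove a spectral mapping theorem, and show that the semigroup decays exponentially exactly when $S$ is not coisotropic.

## 1. Introduction

Let $q$ be a complex quadratic form on $\mathbb R^{2n}$ with $\operatorname{Re}q\ge0$, and let $P=q^w$ have its maximal domain in $L^2(\mathbb R^n)$. (The sign convention in [HPS] is the opposite one.) Write $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$, and let $U^\sigma$ denote the symplectic orthogonal of a subspace $U$.

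The Hamilton map $F$ is defined by $q(X;X')=\sigma(X,FX')$, where $q(\cdot\,;\cdot)$ is the complex bilinear polarization. The Hamilton field is $H_q=2F$. Put $A=2\operatorname{Im}F$. The singular space
$$S=\mathbb R^{2n}\cap\bigcap_{j\ge0}\ker\big(\operatorname{Re}F(\operatorname{Im}F)^j\big)$$
is the largest $A$-invariant subspace on which $\operatorname{Re}q$ vanishes.

### 1.1. Previous results

Hitrik and Pravda-Starov [HPS, Theorems 1.2.1–1.2.3] proved three results.

1. If $S$ is symplectic, $e^{-tP}$ is smoothing in the directions of $S^\sigma$.
2. If $q$ is elliptic on $S$, which forces $S$ to be symplectic, then $\operatorname{Spec}P$ is an explicit discrete set of eigenvalues. This extends Sjöstrand's theorem [Sj] for elliptic $q$.
3. If $S$ is symplectic, $\|e^{-tP}\|$ decays exponentially if and only if $\operatorname{Re}q\not\equiv0$.

Alphonse and Bernier [AB] removed the hypothesis from the first result. For $S=0$, Ottobre, Pavliotis and Pravda-Starov [OPP] found the ground state and the large-time asymptotics. Viola [V], building on work of Hörmander, computed the norm of compact quadratic evolutions and of their complex shifts.

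To my knowledge the second result is still the most general description of the spectrum. It is the one used in the recent papers [Ma, PS]. For non-symplectic $S$ the spectrum is known for particular families, notably Ornstein–Uhlenbeck operators with Lebesgue measure [Me, FMPS] and the free Kramers–Fokker–Planck operator [W].

We remove the hypotheses from the second and third results.

### 1.2. New results

Let
$$N=S\cap S^\sigma .$$
The spaces $S$, $S^\sigma$ and $N$ are $A$-invariant. Since $F=\frac i2A$ on $S$, we have $q(S^\sigma;S)=0$. Hence $q$ induces quadratic forms on two symplectic spaces:

- a form $q_1$ on $S^\sigma/N$, a space whose dimension we call $2m$;
- a form $ir$, with $r$ real, on $S/N$.

Put $Q=q_1^w$. We shall see that $q_1$ has zero singular space and that its Hamilton map has $m$ eigenvalues $\nu_1,\dots,\nu_m$ in the open upper half-plane, counted with multiplicity. With $\mathbb N=\{0,1,\dots\}$, set
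$$\Lambda=\Big\{\sum_{j=1}^m(2n_j+1)(-i\nu_j):n_j\in\mathbb N\Big\},\qquad \mu=\sum_{j=1}^m\operatorname{Im}\nu_j .$$
A form on the zero space is quantized as $0$ on $L^2(\mathbb R^0)=\mathbb C$. For $m=0$ we have $\Lambda=\{0\}$ and $\mu=0$.

**Definition.** The form $q$ is *tame* if both of the following hold:

- the group $e^{tA}|_N$, $t\in\mathbb R$, is bounded;
- $N$ has an $A$-invariant complement $S_0$ in $S$.

For tame $q$, fix any such $S_0$. Let $G\subset\mathbb R$ be the additive group generated by the numbers $\omega$ for which $i\omega$ is an eigenvalue of $A|_N$. Let $E$ be the sum of the generalized eigenspaces of $F$ in the complexification of $S_0^\sigma$ that belong to real eigenvalues. Let $F_{\rm nil}$ be the nilpotent part of $F$. Define
$$\Theta=\overline{\operatorname{Spec}r^w+G},\qquad
\Gamma=\{\sigma(X,F_{\rm nil}X):X\in E,\ \operatorname{Im}X\in N^\sigma\}.$$
The spectrum of the self-adjoint operator $r^w$ is classical and is given explicitly in Proposition 9.

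**Theorem 1 (spectrum).** For every $q$ with $\operatorname{Re}q\ge0$,
$$\operatorname{Spec}P=\begin{cases}\Lambda+\Gamma+i\Theta&\text{if $q$ is tame},\\ \{\lambda:\operatorname{Re}\lambda\ge\mu\}&\text{otherwise.}\end{cases}$$
In the tame case, $\Gamma=\{0\}$ if $N=0$. If $N\ne0$, then $\Gamma$ is a closed convex sector, possibly a ray, and $\Gamma\setminus\{0\}$ lies in the open right half-plane.

**Theorem 2 (semigroup).**

(i) $\|e^{-tP}\|=\|e^{-tQ}\|$ for all $t\ge0$, and $e^{\mu t}\|e^{-tP}\|$ has a limit in $[1,\infty)$ as $t\to\infty$. Thus the norm is identically $1$ if $S^\sigma\subset S$. Otherwise it decays at the exact rate $\mu>0$.

(ii) For all $a,\delta>0$, the resolvent of $P$ is bounded on $\{\operatorname{Re}\lambda\le a,\ \operatorname{dist}(\lambda,\operatorname{Spec}P)\ge\delta\}$. For $t>0$,
$$\operatorname{Spec}e^{-tP}=\overline{e^{-t\operatorname{Spec}P}}.$$

**Theorem 3 (eigenvalues).**

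(i) If $N=0$, the eigenvalues of $P$ are the points $\lambda+i\theta$, where $\lambda\in\Lambda$ and $\theta$ is an eigenvalue of $r^w$.

(ii) Let $N\neq0$. If $e^{tA}|_N$ is bounded for $t\ge0$ and unbounded for $t\le0$, the set of eigenvalues is $\{\operatorname{Re}\lambda>\mu\}$. Otherwise $P$ has no eigenvalues.

(iii) $P$ has an isolated eigenvalue of finite algebraic multiplicity if and only if $q$ is elliptic on $S$.

When $q$ is elliptic on $S$, Theorem 1 reduces to the formula of [HPS]. Theorem 3(iii) shows that their hypothesis is necessary for their conclusion. The main new case is $N\ne0$, where the separation of variables used in [HPS] fails.

**Example.** Let $\omega>0$ and $\varepsilon\in\mathbb R$. In the position variables $(x_1,x_2,y,z)$, consider
$$q=\eta^2+y^2+ix_1y+i\omega(x_1\xi_2-x_2\xi_1)+\tfrac{i\omega}2(z^2+\zeta^2)+i\varepsilon x_1z .$$
Here $S=\{x=0,\ y=\eta=0\}$, $N$ is the $\xi$-plane, and $\Lambda=2\mathbb N+1$.

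For $\varepsilon=0$ the form is tame. The formula of Section 6 shows that $\Gamma$ is the range of $|x|^2/(8+2\omega^2)$, so
$$\operatorname{Spec}P=[1,\infty)+i\omega(\mathbb Z+\tfrac12).$$

For $\varepsilon\neq0$, the flow of $A$ contains the resonant equation $\ddot z+\omega^2z=-\varepsilon\omega x_1$. It is therefore unbounded on $\mathbb R^{2n}/S^\sigma$, and by duality on $S$, although it is bounded on $N$ and on $S/N$. So no invariant complement exists, and $\operatorname{Spec}P=\{\operatorname{Re}\lambda\ge1\}$. Neither $S$ nor the eigenvalues of $F$ depend on $\varepsilon$.

**Method.** We write $e^{-tP}$ as a weighted shift over a linear flow on $\mathbb R^{\dim N}$. The weights are complex translates of $e^{-tQ}$. Such translates appear for the free Kramers–Fokker–Planck operator in [W], and the idea of trading complex translations for real ones is from [V]. Quasimodes along orbit segments are a device of Mather from the theory of evolution semigroups; see [CL].

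## 2. Results used

We use the metaplectic invariance of the Weyl calculus and the following facts.

**(T1)** [H, pp. 425–426]. $P$ is the closure of its restriction to $\mathcal S$, the operator $-P$ generates a contraction semigroup, and $P^*=\bar q^{\,w}$.

**(T2)** [HPS, Propositions 3.1.1 and 3.3.1]. If $\operatorname{Re}q_1\ge0$ and $q_1$ has zero singular space, then $\operatorname{Spec}Q=\Lambda$ and it consists of eigenvalues. In each half-plane $\operatorname{Re}\lambda\le a$, the resolvent is bounded for large $|\operatorname{Im}\lambda|$. By continuity and accretivity, it is then bounded on $\{\operatorname{Re}\lambda\le a,\ \operatorname{dist}(\lambda,\Lambda)\ge\delta\}$.

**(T3)** [OPP, Theorems 2.1 and 2.2]. Under the same assumptions, $\lambda_0=-i\sum\nu_j$ is a simple eigenvalue of $Q$ with a Gaussian eigenfunction $f_0$, which we normalize. As $t\to\infty$, $e^{t\lambda_0}e^{-tQ}$ converges in norm to a rank-one projection. Note that $\operatorname{Re}\lambda_0=\mu$.

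**(T4)** Gearhart–Prüss [Pr]. For a strongly continuous semigroup $e^{-tP}$ on a Hilbert space and $t>0$, we have $e^{-t\lambda}\notin\operatorname{Spec}e^{-tP}$ if and only if the resolvent of $P$ exists and is uniformly bounded on $\lambda+\frac{2\pi i}t\mathbb Z$.

## 3. The semigroup as a weighted shift

In this section $U$ is any $A$-invariant subspace of $S$, and $N,q_1,Q,r,G$ are defined with $U$ in place of $S$. Later we take $U=S$, except in Section 7.

### 3.1. Normal form

Choose complements $V_1$ of $N$ in $U^\sigma$ and $V_2$ of $N$ in $U$. They are symplectic and mutually $\sigma$-orthogonal. By a dimension count, $N$ is Lagrangian in $V_0=(V_1\oplus V_2)^\sigma$.

Take symplectic coordinates $(x,\xi)\in\mathbb R^{2k}$ on $V_0$, $Y=(y,\eta)\in\mathbb R^{2m}$ on $V_1$, and $Z=(z,\zeta)\in\mathbb R^{2l}$ on $V_2$, such that $N$ is the $\xi$-space. Then
$$U=\{x=0,Y=0\},\qquad U^\sigma=\{x=0,Z=0\},\qquad N^\sigma=\{x=0\}.$$
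Since $q(U^\sigma;U)=0$, there are no terms in $q$ of type $\xi\xi$, $\xi Y$, $\xi Z$ or $YZ$. Since $\operatorname{Re}q$ is nonnegative and vanishes on $U$, it depends only on $(x,Y)$. Therefore
$$q=iBx\cdot\xi+p(x,Y)+ih(x,Z),\qquad h(x,Z)=r(Z)+\sigma(Z,Cx).\tag{1}$$
Here $B$ and $C$ are real matrices, $\operatorname{Re}p\ge0$, and $p(0,\cdot)=q_1$. If $V_2$ is $A$-invariant, then $q(V_0;V_2)=0$, so $C=0$.

We have $A|_N=-B^T$, and trajectories of $A$ satisfy
$$\dot x=Bx,\qquad \dot Y=H_{\operatorname{Im}p(x,\cdot)}(Y),\qquad\dot Z=H_rZ+Cx.\tag{2}$$
On $L^2(\mathbb R^k;L^2(\mathbb R^{m+l}))$,
$$P=Bx\cdot\partial_x+\tfrac12\operatorname{tr}B+p(x,\cdot)^w+ih(x,\cdot)^w .$$

### 3.2. Complex trajectories

For $x\in\mathbb R^k$ write $x(t)=e^{tB}x$. Let $v(t)\in\mathbb C^{2m}$ be any solution of
$$\dot v=-iH_{p(x(t),\cdot)}(v).\tag{3}$$
With $X=(x(t),v(t))$, this says that $\sigma(Y',\dot v)=-2i\,p(X;(0,Y'))$ for all $Y'$. Define $\alpha$ by $\alpha(0)=0$ and
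$$\dot\alpha=p(X)-\tfrac i2\sigma(v,\dot v)=p\big(X;(x(t),0)\big).\tag{4}$$
We have
$$\frac d{dt}\,\tfrac i4\sigma(\bar v,v)=-\tfrac12\operatorname{Im}\sigma(\bar v,\dot v)=\operatorname{Re}p\big(X;(0,\bar v)\big).$$
Adding the real part of (4) gives $\operatorname{Re}p(X;\bar X)$. Thus
$$\frac d{dt}\Big(\operatorname{Re}\alpha+\tfrac i4\sigma(\bar v,v)\Big)=\mathcal E(t):=\operatorname{Re}p(x(t),\operatorname{Re}v)+\operatorname{Re}q_1(\operatorname{Im}v)\ \ge0.\tag{5}$$

### 3.3. The evolution in the fibres

Let $\mathcal G$ be the span of the Gaussians $e^{iMy\cdot y/2+b\cdot y}$, where $M$ is symmetric, $\operatorname{Im}M>0$ and $b\in\mathbb C^m$. It is dense in $L^2(\mathbb R^m)$.

The operator $e^{-tQ}$ maps a Gaussian to a multiple of a Gaussian, with parameters smooth in $t\ge0$. We recall the standard reason. The Gaussian ansatz gives a Riccati equation, which says that the graph of $M(t)$ moves by (3) with $x=0$. On this graph, $\frac i4\sigma(\bar v,v)=\frac12(\operatorname{Im}M)y\cdot\bar y$. By (5) this form stays positive definite on the moving Lagrangian plane. So the plane remains a graph with $\operatorname{Im}M(t)>0$. The other parameters are found from a linear equation and a quadrature.

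For $v=(v_y,v_\eta)\in\mathbb C^{2m}$, define a bijection of $\mathcal G$ by
$$W(v)f(y)=e^{iv_\eta\cdot y-iv_y\cdot v_\eta/2}f(y-v_y).$$
It extends to a unitary operator if $v$ is real. On $\mathcal G$, for polynomial symbols $a$,
$$W(v)W(w)=e^{i\sigma(v,w)/2}W(v+w),\qquad a^wW(v)=W(v)\,a(\cdot+v)^w,$$
$$\frac d{dt}W(v)=W(v)\Big(i\sigma(\dot v,Y)^w-\tfrac i2\sigma(v,\dot v)\Big).$$
Also, (3) gives $p(x(t),Y+v)=q_1(Y)-i\sigma(\dot v,Y)+p(X)$. These identities and (4) show that for $f\in\mathcal G$ the function
$$\Phi_t(x)f:=e^{-\alpha(t)}\,W(v(t))\,e^{-tQ}\,W(-v(0))f\tag{6}$$
is a smooth $\mathcal S$-valued solution of $\dot u+p(x(t),\cdot)^wu=0$ with $u(0)=f$.

The polynomial $\operatorname{Re}p(x,\cdot)$ is a sum of squares of real affine functions, so $p(x,\cdot)^w$ is accretive on $\mathcal S$. Such solutions are therefore unique and have nonincreasing norm. It follows that **(6) does not depend on the choice of the solution $v$**, that $\Phi_t(x)$ extends to a contraction, and that
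$$\Phi_{t+s}(x)=\Phi_t(x(s))\Phi_s(x).$$
Taking $v(0)=0$ shows that $\Phi_t(x)f$ is smooth in $(t,x)$ for $f\in\mathcal G$, and that $\Phi_t(0)=e^{-tQ}$.

Apply the same construction to $ih$, using a real solution $Z(t)$ of (2). It gives a unitary cocycle $\mathcal U_t(x)$, $t\in\mathbb R$, equal to $W(Z(t))e^{-itr^w}W(-Z(0))$ up to a phase. Put $\Psi_t=\Phi_t\otimes\mathcal U_t$. Then
$$(e^{-tP}u)(x(t))=e^{-t\operatorname{tr}B/2}\,\Psi_t(x)u(x).\tag{7}$$
Indeed, if $u$ is a product of a function in $C_c^\infty(\mathbb R^k)$ and Gaussians in $y$ and $z$, the right side defines a smooth $\mathcal S$-valued solution of $\dot u+Pu=0$. The general case follows by density. The scalar factor in (7) compensates the Jacobian of the flow, so
$$\|e^{-tP}\|=\operatorname*{ess\,sup}_x\|\Phi_t(x)\|.\tag{8}$$

### 3.4. Quasimodes along escaping orbits

If $e^{tB}$ is unbounded for $t\ge0$, the Jordan form shows that $|x(t)|\to\infty$ as $t\to+\infty$ for all $x$ outside a proper subspace. We call such points *escaping*.

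**Lemma 4.** Let $x_0$ be escaping, $f\in\mathcal G$ and $\lambda\in\mathbb C$. Put $w(s)=e^{s\operatorname{Re}\lambda}\|\Phi_s(x_0)f\|$. If $\chi\in C_c^\infty(0,\infty)$ and $\chi w\not\equiv0$, then
$$\inf_{0\ne u\in\mathcal S}\frac{\|(P-\lambda)u\|}{\|u\|}\le\frac{\|\chi'w\|_{L^2}}{\|\chi w\|_{L^2}}.$$

*Proof.* Let $\operatorname{supp}\chi\subset(0,T)$. The orbit of $x_0$ is neither stationary nor periodic. So for a small transversal disc $\Sigma$ through $x_0$ (a point if $k=1$), the map $(s,x)\mapsto x(s)$ is a diffeomorphism of $(0,T)\times\Sigma$ onto an open set. Lebesgue measure becomes $e^{s\operatorname{tr}B}ds\,d\beta(x)$, where $\beta$ is a smooth positive measure.

For $\theta\in C_c^\infty(\Sigma)$ and a Gaussian $g$, define
$$u(x(s))=\chi(s)\theta(x)e^{s\lambda-s\operatorname{tr}B/2}\,\Psi_s(x)(f\otimes g),$$
and set $u=0$ elsewhere. Then $u\in\mathcal S$, and $(P-\lambda)u$ is the same expression with $\chi'$ in place of $\chi$. Let $|\theta|^2d\beta$ tend to the point mass at $x_0$. ∎

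### 3.5. A normal operator

Suppose $e^{tB}$ is bounded on $\mathbb R$. After a linear change of $x$, and the dual change of $\xi$, the matrix $B$ is antisymmetric. Put $\mathcal D=Bx\cdot\partial_x$. It generates a bounded group on the finite-dimensional space of quadratic forms in $x$. Hence every such form $c$ can be written
$$c=\langle c\rangle+\mathcal Dd,\qquad\langle c\rangle(x)=\lim_{T\to\infty}\frac1T\int_0^Tc(x(t))\,dt,\tag{9}$$
where $d$ is a quadratic form, real if $c$ is real.

Let $\kappa(x)$ be a flow-invariant quadratic form with $\operatorname{Re}\kappa\ge0$. Consider the quadratic operator
$$\mathcal N=\mathcal D+\kappa(x)+ih(x,\cdot)^w\quad\text{on }L^2(\mathbb R^{k+l}).$$
By (7), $e^{-t\mathcal N}$ is the product of $e^{-t\operatorname{Re}\kappa}$ and a unitary group commuting with all functions of $\operatorname{Re}\kappa$. So $\mathcal N$ is normal, with real part $\operatorname{Re}\kappa$.

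**Lemma 5.**

(a) If $C=0$, then $\operatorname{Spec}\mathcal N=\overline{\kappa(\mathbb R^k)+iG+i\operatorname{Spec}r^w}$.

(b) If $N$ has no $A$-invariant complement in $U$, then $\operatorname{Spec}\mathcal N=(\operatorname{Re}\kappa)(\mathbb R^k)+i\mathbb R$.

*Proof.* (a) Take complex linear coordinates diagonalizing $B$. Their monomials, multiplied by $e^{-|x|^2}$, form a complete family of eigenfunctions of $\mathcal D$, with set of eigenvalues $iG$. Each eigenspace is invariant under bounded functions of $\kappa$ and contains a function that is nonzero almost everywhere. So $\kappa$ has spectrum $\overline{\kappa(\mathbb R^k)}$ on each eigenspace. Finally, $r^w$ acts in separate variables.

(b) Suppose a real matrix $M$ satisfied $MB-H_rM=C$. By (2), the subspace $V=\{Z=Mx\}$ would be $A$-invariant. It satisfies $V\supset U^\sigma$ and $V+N^\sigma=\mathbb R^{2n}$, and has codimension $2l$. So $V^\sigma$ would be an invariant complement of $N$ in $U$.

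Thus $C$ is not in the range of $M\mapsto MB-H_rM$. By trace duality there is a real matrix $K$ with
$$BK=KH_r,\qquad\operatorname{tr}(KC)\ne0 .$$
Since $B$ is antisymmetric, $\frac d{dt}(x\cdot KZ)=x\cdot KCx$ along (2). Write $x\cdot KCx=\rho+\mathcal Dd$ as in (9). Averaging over orthogonal maps preserves the trace, so $\rho\not\equiv0$. On the invariant set $\{\rho\ne0\}$, which has full measure, put
$$\varphi(x,Z)=\frac{x\cdot KZ-d(x)}{\rho(x)}.$$
This function is real and affine in $Z$, and $\dot\varphi=1$ along (2). By affine symplectic invariance of the Weyl calculus,
$$\mathcal U_t(x)^{-1}\varphi(x(t),\cdot)^w\,\mathcal U_t(x)=\varphi(x,\cdot)^w+t .$$
For real $\tau$, the fibrewise unitary operator $\exp(i\tau\varphi(x,\cdot)^w)$ therefore conjugates $e^{-t\mathcal N}$ to $e^{i\tau t}e^{-t\mathcal N}$. So $\operatorname{Spec}\mathcal N$ is invariant under imaginary translations. By normality, its projection on the real axis is $\operatorname{Spec}(\operatorname{Re}\kappa)=(\operatorname{Re}\kappa)(\mathbb R^k)$. ∎

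## 4. The norm of the semigroup

From now on $U=S$. The maximality of $S$ enters through the next lemma.

**Lemma 6.** If $v$ solves (3) and $\mathcal E$ vanishes on an interval of positive length, then $x=0$ and $v=0$.

*Proof.* On that interval, $(x(t),\operatorname{Re}v)$ and $(0,\operatorname{Im}v)$ lie in the kernel of the nonnegative form $\operatorname{Re}p$. So (3) reduces to $\dot v=H_{\operatorname{Im}p(x(t),\cdot)}(v)$. By (2), both curves are the $(x,Y)$-components of real trajectories of $A$. Along these trajectories $\operatorname{Re}q$ vanishes on an interval, hence identically by analyticity. They therefore lie in $S=\{x=0,Y=0\}$. ∎

We record three consequences.

First, $q_1$ has zero singular space. Indeed, a trajectory of $H_{\operatorname{Im}q_1}$ in that space solves (3) with $x=0$ and $\mathcal E=0$. So (T2) and (T3) apply to $Q$; they are trivial if $m=0$.

Second, $-iH_{q_1}$ has no eigenvalue in $i\mathbb R$. Indeed, for a solution $e^{i\omega t}v_0$ with $x=0$, the left side of (5) vanishes. The eigenvalues of a Hamilton map are symmetric under $\nu\mapsto-\nu$, so exactly $m$ of those of $q_1$ lie in the upper half-plane.

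Third, the following boundary problem is uniquely solvable.

**Lemma 7.** Given $t>0$ and $x\in\mathbb R^k$, there is a unique solution of (3) with prescribed $\operatorname{Im}v(0)$ and $\operatorname{Im}v(t)$. It depends $\mathbb R$-linearly on $(x,\operatorname{Im}v(0),\operatorname{Im}v(t))$.

*Proof.* This is a system of $4m$ real linear equations for $v(0)\in\mathbb C^{2m}$. For a solution of the homogeneous system, $\alpha=0$, and $\sigma(\bar v,v)=0$ at both endpoints. By (5), $\mathcal E=0$ on $[0,t]$, so $v=0$. ∎

**Proposition 8.** For each $t>0$ there is a positive definite quadratic form $g_t$ on $\mathbb R^k$ such that
$$\|\Phi_t(x)\|=e^{-g_t(x)}\|e^{-tQ}\|.$$

*Proof.* Use in (6) the solution with $v(0)$ and $v(t)$ real. Both translations are unitary, so the formula holds with $g_t(x)=\operatorname{Re}\alpha(t)$. By (5), $g_t(x)=\int_0^t\mathcal E\,ds$. This is a quadratic form in $x$, and it is positive definite by Lemma 6. ∎

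*Proof of Theorem 2(i).* By (8) and Proposition 8, $\|e^{-tP}\|=\|e^{-tQ}\|$. The limit exists by (T3) and is the norm of a nonzero projection. Finally, $\mu=0$ exactly when $m=0$, that is, when $S^\sigma\subset S$. In that case $Q=0$. ∎

In particular,
$$\operatorname{Spec}P\subset\{\operatorname{Re}\lambda\ge\mu\},\qquad\|(P-\lambda)^{-1}\|\le\frac{\rm const}{\mu-\operatorname{Re}\lambda}\quad(\operatorname{Re}\lambda<\mu).\tag{10}$$
Proposition 8 with $t=1$ and the cocycle identity also give a constant $\gamma>0$ such that
$$\|\Phi_t(x)\|\le\exp\Big(-\gamma\sum_{j\in\mathbb N,\ j\le t-1}|x(j)|^2\Big).\tag{11}$$

## 5. The spectrum when the flow on $N$ is unbounded

Suppose $e^{tB}$ is unbounded on $\mathbb R$. Passing to $P^*$ replaces $B$ by $-B$ and does not change $\mu$. We may therefore assume that $e^{tB}$ is unbounded for $t\ge0$.

Let $a=\operatorname{Re}\lambda>\mu$ and $M>0$. Choose $t_0\ge2$ with $e^{(a-\mu)t_0}>M$. We have $\|\Phi_{t_0}(0)f_0\|=e^{-\mu t_0}$, and escaping points are dense. So there is an escaping $x_0$ near $0$ such that $w(s)=e^{as}\|\Phi_s(x_0)f_0\|$ satisfies $w(t_0)>M$.

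Since $\|\Phi_s(x_0)f_0\|$ is nonincreasing,
$$w\le e^a\ \text{ on }[0,1],\qquad w\ge Me^{-a}\ \text{ on }[t_0-1,t_0].$$
Since $x_0$ escapes, (11) gives $w(s)\to0$ as $s\to\infty$. Choose $T>t_0+1$ with $w\le1$ on $[T-1,T]$. Take $\chi\in C_c^\infty(0,T)$ equal to $1$ on $[1,T-1]$, with $|\chi'|\le2$. Lemma 4 gives
$$\inf_u\frac{\|(P-\lambda)u\|}{\|u\|}\le\frac{2e^a(e^{2a}+1)^{1/2}}M.$$
As $M$ is arbitrary, $\lambda\in\operatorname{Spec}P$. The spectrum is closed, so with (10) this proves Theorem 1 and the resolvent bound of Theorem 2(ii) in this case.

## 6. The spectrum when the flow on $N$ is bounded

We now take $B$ antisymmetric. If $q$ is tame, we choose $V_2=S_0$, so that $C=0$.

### Step 1. Decoupling by a complex translation

Write $p(x,Y)=q_1(Y)+\sigma(Y,C_1x)+p(x,0)$. The matrices $B$ and $-iH_{q_1}$ have disjoint spectra. So the Sylvester equation
$$LB=-i(H_{q_1}L+C_1)$$
has a unique complex solution $L$, and $v(t)=Lx(t)$ solves (3). Using (9), define
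$$c(x)=p\big((x,Lx);(x,0)\big),\qquad\kappa=\langle c\rangle,\qquad c=\kappa+\mathcal Dd .$$
For this solution, $\alpha(t)=t\kappa(x)+d(x(t))-d(x)$.

By Lemma 6, $\int_0^1\mathcal E\,dt\ge\gamma|x|^2$, after decreasing $\gamma$ if necessary. The same bound holds on each interval $[j,j+1]$, because $|x(j)|=|x|$. Integrate (5) over $[0,T]$, divide by $T$, and let $T\to\infty$. Since $v$ is bounded, we get
$$\operatorname{Re}\kappa(x)\ge\gamma|x|^2.\tag{12}$$

Let $\tilde P$ be the quadratic operator obtained by replacing $p$ with $\kappa(x)+q_1(Y)$ in (1). Its fibre evolution is $\tilde\Phi_t(x)=e^{-t\kappa(x)}e^{-tQ}$, and
$$e^{-t\tilde P}=e^{-t\mathcal N}\otimes e^{-tQ}.$$
With $\mathcal W(x)=e^{-d(x)}W(Lx)$, formula (6) reads
$$\Phi_t(x)=\mathcal W(x(t))\,\tilde\Phi_t(x)\,\mathcal W(x)^{-1}\quad\text{on }\mathcal G.\tag{13}$$

### Step 2. $P$ and $\tilde P$ have the same spectrum

The operators $\mathcal W(x)$ are in general unbounded. However, for every $w\in\mathbb C^{2m}$, both $W(w)e^{-Q}$ and $e^{-Q}W(w)$ extend from $\mathcal G$ to bounded operators, which are locally bounded and strongly continuous in $w$.

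To see this, take the solution of (3) with $x=0$, $\operatorname{Im}v(0)=0$ and $\operatorname{Im}v(1)=-\operatorname{Im}w$. By (6),
$$W(w)e^{-Q}=e^{i\sigma(w,v(1))/2}\,W(w+v(1))\,e^{-Q}\,W(-v(0)),$$
and both translations on the right are real. For $e^{-Q}W(w)$, prescribe instead $\operatorname{Im}v(0)=\operatorname{Im}w$ and $\operatorname{Im}v(1)=0$.

Fix $a>0$ and choose $R$ with $\gamma R^2>a$. By (7), the decomposition of $L^2$ according to $|x|\le R$ and $|x|>R$ reduces both semigroups. On the outer part, both have norm at most $e^{-\gamma R^2}$ at time $1$, by (11) and (12). There, both resolvents exist and are uniformly bounded for $\operatorname{Re}\lambda\le a$.

On the inner part, define bounded operators $J$ and $J'$ by
$$(Ju)(x(1))=\big[\mathcal W(x(1))\tilde\Phi_1(x)\otimes\mathcal U_1(x)\big]u(x),$$
$$(J'u)(x(1))=\big[\tilde\Phi_1(x)\mathcal W(x)^{-1}\otimes\mathcal U_1(x)\big]u(x).$$
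They satisfy
$$e^{-tP}J=Je^{-t\tilde P},\quad J'e^{-tP}=e^{-t\tilde P}J',\quad JJ'=e^{-2P},\quad J'J=e^{-2\tilde P}.\tag{14}$$
Each identity holds fibrewise on $\mathcal G$, by (13) and the cocycle identities, and extends by boundedness.

By (14), $J$ and $J'$ also intertwine the generators. If $\tilde P-\lambda$ is invertible on the inner part, then so is $P-\lambda$, with
$$(P-\lambda)^{-1}=\int_0^2e^{s\lambda}e^{-sP}ds+e^{2\lambda}J(\tilde P-\lambda)^{-1}J'.$$
Indeed, composing with $P-\lambda$ on either side gives $(1-e^{2\lambda}e^{-2P})+e^{2\lambda}JJ'=1$. The same argument applies with $P$ and $\tilde P$ exchanged. Since $a$ is arbitrary, $\operatorname{Spec}P=\operatorname{Spec}\tilde P$. Moreover, outside this set,
$$\|(P-\lambda)^{-1}\|\le C_a\big(1+\|(\tilde P-\lambda)^{-1}\|\big)\qquad(\operatorname{Re}\lambda\le a).\tag{15}$$

### Step 3. The spectrum of $\tilde P$

By the spectral theorem for $\mathcal N$, the operator $\tilde P$ is a direct integral of the operators $Q+\lambda'$, with $\lambda'\in\operatorname{Spec}\mathcal N\subset\{\operatorname{Re}\lambda'\ge0\}$. By (T2), its resolvent exists and is bounded on
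$$\{\operatorname{Re}\lambda\le a,\ \operatorname{dist}(\lambda,\Lambda+\operatorname{Spec}\mathcal N)\ge\delta\}.$$
Conversely, tensor products of eigenvectors of $Q$ with approximate eigenvectors of $\mathcal N$ are approximate eigenvectors of $\tilde P$. Hence
$$\operatorname{Spec}P=\overline{\Lambda+\operatorname{Spec}\mathcal N},$$
and (15) gives the resolvent bound of Theorem 2(ii).

If $q$ is not tame, then $N$ has no invariant complement in $S$, and in particular $k\ge1$. By Lemma 5(b) and (12), $\operatorname{Spec}\mathcal N$ is the closed right half-plane. So $\operatorname{Spec}P=\{\operatorname{Re}\lambda\ge\mu\}$.

Suppose $q$ is tame. If $k=0$, then $\kappa(\mathbb R^k)=\{0\}$. If $k\ge1$, the function $\kappa/\operatorname{Re}\kappa$ maps real projective space, which is compact and connected, onto a compact segment of $1+i\mathbb R$. So $\kappa(\mathbb R^k)$ is a sector as described in Theorem 1. In both cases, $\Lambda+\kappa(\mathbb R^k)$ meets each half-plane $\operatorname{Re}\lambda\le a$ in a compact set. Its sum with $i\Theta$ is therefore closed, and Lemma 5(a) gives
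$$\operatorname{Spec}P=\Lambda+\kappa(\mathbb R^k)+i\Theta .$$

### Step 4. $\kappa(\mathbb R^k)=\Gamma$

We have $S_0^\sigma=\{Z=0\}$. By the choice of $L$, the complex subspace $\{Z=0,\ Y=Lx\}$ is invariant under $-iH_q=-2iF$. On it, the eigenvalues of $-iH_q$ are those of $B$ and $-B^T$, which are imaginary. On the quotient of $\{Z=0\}$ by this subspace they are those of $-iH_{q_1}$, none of which is imaginary. So this subspace is $E$.

Define a matrix $T$ by $Tx\cdot x'=\frac12\sigma(Lx,Lx')$, and put $\vartheta=\xi+Tx-i\nabla d(x)$. On $E$ we have $\sigma(X,X')=\vartheta\cdot x'-x\cdot\vartheta'$, so $(x,\vartheta)$ are symplectic coordinates. By (4), $c(x)=p(x,Lx)-\frac i2\sigma(Lx,LBx)$. Therefore
$$q|_E=iBx\cdot\xi+p(x,Lx)=iBx\cdot\vartheta+\kappa(x).$$
The last two terms Poisson commute, because $\mathcal D\kappa=0$. The Hamilton map of the first is semisimple, and that of the second has square zero. These two maps therefore give the Jordan decomposition of $F|_E$, so $\sigma(X,F_{\rm nil}X)=\kappa(x)$ on $E$.

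The condition $\operatorname{Im}X\in N^\sigma$ says exactly that $x$ is real. This completes the proof of Theorem 1. ∎

*End of the proof of Theorem 2(ii).* By (T4), $\overline{e^{-t\operatorname{Spec}P}}\subset\operatorname{Spec}e^{-tP}$. Suppose $e^{-t\lambda}$ is not in the left side. Then $\lambda+\frac{2\pi i}t\mathbb Z$ stays at positive distance from $\operatorname{Spec}P$. The resolvent bound and (T4) give $e^{-t\lambda}\notin\operatorname{Spec}e^{-tP}$.

It remains to consider the point $0$. If $\operatorname{Re}q\not\equiv0$, then $k+m>0$, so $\operatorname{Re}\operatorname{Spec}P$ is unbounded by Theorem 1, and $0$ lies in both sets. If $\operatorname{Re}q\equiv0$, then $e^{-tP}$ is unitary, and $0$ lies in neither. ∎

## 7. Real quadratic forms

The next statement makes $\Theta$ explicit. It can be read off from Williamson's normal forms [Wi]; we include a short proof.

**Proposition 9.** Let $r$ be a real quadratic form. Suppose that in some symplectic coordinates
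$$r=\sum_{j\le l'}\omega_j(z_j^2+\zeta_j^2)+\sum_{j>l'}\varepsilon_jz_j^2,\qquad\omega_j\in\mathbb R,\ \varepsilon_j=\pm1 .\tag{16}$$
Then $\operatorname{Spec}r^w$ is the closure of $\{\sum\omega_j(2n_j+1)+\sum\varepsilon_js_j:n_j\in\mathbb N,\ s_j\ge0\}$. For every other $r$, $\operatorname{Spec}r^w=\mathbb R$.

*Proof.* The first assertion follows by separation of variables. Note also that a form with bounded Hamilton flow is of type (16) with no second sum. This is because a bounded one-parameter symplectic group is conjugate into the diagonal torus of the unitary group.

Assume $\operatorname{Spec}r^w\neq\mathbb R$. Apply Section 3 to $q=ir$ and $U=N^\sigma$, where now $N$ is a maximal $H_r$-invariant isotropic subspace. Then $m=0$ and $p=ic(x)$ with $c$ real.

Let $r_0$ be the induced form on $U/N$. By maximality, $H_{r_0}$ has no nonzero invariant isotropic subspace. Its unstable subspace is invariant and isotropic. So is the range of the last nonzero power of its nilpotent part, if that part is nonzero. Hence $H_{r_0}$ is semisimple with imaginary spectrum, and its flow is bounded.

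If $e^{tB}$ were unbounded, we could apply Lemma 4 to $r$ or $-r$, with $\lambda\in i\mathbb R$ and $w\equiv1$. Long cutoffs $\chi$ would give $\operatorname{Spec}r^w=\mathbb R$. So we may take $B$ antisymmetric. The symplectic substitution $\xi\mapsto\xi-\nabla d(x)$ then replaces $c$ by $\langle c\rangle$. By Lemma 5(b), $N$ has an invariant complement in $U$. Choosing this complement as $V_2$, we obtain
$$r=Bx\cdot\xi+\langle c\rangle(x)+r_0(Z).$$

The symmetric matrix of $\langle c\rangle$ commutes with $B$. So the first two terms split into blocks $\varepsilon x_1^2$ and blocks $\omega(x_1\xi_2-x_2\xi_1)+\varepsilon(x_1^2+x_2^2)$, with $\varepsilon\in\mathbb R$ and $\omega\ne0$. A block of the second kind with $\varepsilon\ne0$ has spectrum $\omega\mathbb Z+\varepsilon[0,\infty)=\mathbb R$, which is excluded. With $\varepsilon=0$ it has bounded flow. Thus $r$ is of type (16). ∎

## 8. Proof of Theorem 3

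Take $U=S$ again, and recall that $e^{tA}|_N$ is the transpose of $e^{-tB}$. If $Pu=\lambda u$ and $K\subset\mathbb R^k$ is measurable, (7) gives
$$\|1_Ku\|\le e^{t\operatorname{Re}\lambda}\,\sup_{x\in K}\|\Phi_t(x(-t))\|\;\|1_{e^{-tB}K}\,u\|,\qquad t\ge0.\tag{17}$$

**Case 1: $e^{tB}$ is unbounded for $t\le0$.** Then $|x(-j)|\to\infty$ for almost every $x$. By Egorov's theorem, $\mathbb R^k$ is, up to a null set, a countable union of sets $K$ on which this convergence is uniform. For such $K$, (11) shows that the right side of (17) tends to $0$ along the integers. So $u=0$.

**Case 2: $e^{tB}$ is bounded on $\mathbb R$.** If $\lambda$ is an eigenvalue, it has an eigenvector $u$ supported in some ball $|x|\le R$. By (14), $J'u$ is a nonzero eigenvector of $\tilde P$. In the spectral representation of $\mathcal N$, it is supported on the countable set $\lambda-\Lambda$. So $\mathcal N$ has an eigenvalue in that set.

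If $k\ge1$ this is impossible, because the real part of $\mathcal N$ is multiplication by a positive definite quadratic form. If $k=0$, then $\mathcal N=ir^w$. This gives one inclusion in (i), and tensor products of eigenvectors give the other.

**Case 3: $e^{tB}$ is bounded for $t\le0$ and unbounded for $t\ge0$.** For a suitable Euclidean structure there is an invariant orthogonal splitting $x=x_c+x_u$, with $B$ antisymmetric on the first summand and $Bx_u\cdot x_u>0$ for $x_u\neq0$. The second summand is nonzero, so $\operatorname{tr}B>0$.

Let $\operatorname{Re}\lambda\le\mu$. For compact $K$, the measure of $e^{-tB}K$ tends to $0$. Since $\|\Phi_t\|=O(e^{-\mu t})$ uniformly in $x$, (17) gives $u=0$.

Now let $\operatorname{Re}\lambda>\mu$. Put $\Sigma=\{|x_u|=\delta,\ |x_c|<\delta\}$. The map $(s,x)\mapsto x(s)$ is a diffeomorphism of $\mathbb R\times\Sigma$ onto an invariant open set. Lebesgue measure becomes $e^{s\operatorname{tr}B}ds\,d\beta(x)$, with $\beta$ finite.

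For $x\in\Sigma$ and $s\le0$ we have $|x(s)|\le2\delta$. Since $-iH_{q_1}$ has no imaginary eigenvalue, equation (3) has an exponentially decaying Green function. Convolve it with the forcing term cut off to $s\le0$, and continue the result to $s>0$ by (3). This gives a solution $v$, linear in $x$, such that
$$|v(s)|=O(\delta),\qquad|\alpha(s)|=O(\delta^2|s|)\qquad(s\le0),$$
with constants independent of $\delta$. For a Gaussian $g$, put
$$\psi_x(s)=e^{-\alpha(s)-s\lambda_0}\,W(v(s))f_0\otimes\mathcal U_s(x)g,\qquad s\in\mathbb R .$$
By (6), $\Psi_t(x(s))\psi_x(s)=\psi_x(s+t)$ for $t\ge0$.

If $\delta$ is small, $e^{s\lambda}\psi_x(s)$ decays exponentially as $s\to-\infty$, because $\operatorname{Re}\lambda>\mu$. By (11), it decays faster than any exponential as $s\to+\infty$. Both estimates are uniform on $\Sigma$. Hence
$$u(x(s))=e^{s\lambda-s\operatorname{tr}B/2}\,\psi_x(s),$$
extended by zero, is a nonzero element of $L^2$. By (7), $e^{-tP}u=e^{-t\lambda}u$, so $Pu=\lambda u$. This proves (ii).

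**Proof of (iii).** If $q$ is elliptic on $S$, the spectrum consists of isolated eigenvalues of finite algebraic multiplicity by [HPS, Theorem 1.2.2]. If $N\ne0$, it has no isolated points, by Theorem 1.

In the remaining case $N=0$ and $r$ is not definite. By Proposition 9, either $\operatorname{Spec}r^w$ has no isolated points, or $r=\sum\omega_j(z_j^2+\zeta_j^2)$ with the $\omega_j$ neither all positive nor all negative. In the latter case there is a sequence of distinct multi-indices along which $\sum\omega_jn_j\to0$. So in both cases the whole spectrum of $r^w$ is essential.

Tensoring with eigenvectors of $Q$, we obtain an orthonormal sequence of approximate eigenvectors at every point $\lambda$ of $\operatorname{Spec}P=\Lambda+i\operatorname{Spec}r^w$. Thus $P-\lambda$ is not Fredholm, and $\lambda$ is not an isolated eigenvalue of finite algebraic multiplicity. ∎
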